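\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\op}{\mathrm{op}}

\title{The Privacy Limit to Endogenous Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much knowledge an economy can draw from consumer data at a given loss of privacy, allowing every method of processing the data. Each idea depends on an unknown fact about consumers, and consumers dislike what the resulting products reveal about their own records. For a general class of payoffs and privacy preferences, we derive the exact large-economy frontier: $M$ ideas yield knowledge $MV(D^2/M)$, where $D$ adds up an explicit index of each consumer's exposure and $V$ is the value of Fisher information. We prove that no technology exceeds this frontier and construct one that attains it. Innovation therefore cannot desensitize data without limit. With expanding varieties, the supremum of feasible growth rates of knowledge is the median of three numbers: the rate without data, the rate with unrestricted data, and twice population growth plus the growth of information leaked per person. With a constant population, data raise long-run growth only if leakage grows at least as fast as knowledge.
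\end{abstract}

\section{Introduction}

Personal data are an input to innovation, and their use costs consumers some privacy. Whether a data economy can keep growing depends on how this cost scales with knowledge. Cong, Wei, Xie, and Zhang (2022) argue that innovation ``desensitizes'' data, because the knowledge it creates reveals nothing personal. A constant privacy cost then supports exponential growth in varieties with a constant population. They also show that growth dies out if the cost instead cumulates across firms. Their reduced-form model cannot say which specification is right. They leave open both the foundation of the privacy cost and how far privacy-preserving computation can lower it.

We answer these questions in a model that specifies only what people know and what they can infer. Developing an idea well requires learning a fact about consumers. Each consumer's record mixes that fact with a personal trait. An intermediary turns the records into blueprints by any procedure it likes. Consumers suffer according to how much the blueprints move an observer's beliefs about their traits. The quantity of data, its cost, and its productivity are all derived.

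Our first main result, Proposition \ref{frontier}, is the exact frontier between privacy and knowledge. The whole distribution of what can be inferred about consumer $i$ matters for production through one number, $d_i$. With $D=\sum_i d_i$, the knowledge obtainable from $M$ ideas is $MV(D^2/M)$. Data thus add linearly across consumers, while distinct uses share a budget in squares. If privacy is measured by mutual information, supplying $d$ costs exactly $d^2/2$. This confirms the quadratic cost and the linear aggregation that Cong et al.\ (2022) assume, but not the free use of the same data for new questions.

Our second main result, Proposition \ref{growth}, gives the limit to growth. Let $g_0$ and $\bar g$ be the growth rates without data and with unrestricted data. If population grows at rate $n$ and leakage per person at rate at most $\iota$, the supremum of feasible growth rates is
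\[
\min\{\bar g,\ \max\{g_0,\ 2n+\iota\}\}.
\]
When data are essential and leakage is bounded, growth is semi-endogenous in the sense of Jones (1995), even with the full knowledge spillover of Romer (1990). The bound uses only feasibility, so it holds under every market structure.

The paper belongs to the literature on data and growth. Jones and Tonetti (2020) and Cong, Xie, and Zhang (2021) also postulate a privacy cost. Farboodi and Veldkamp (2021) bound the gains from data because forecast errors cannot fall below zero, and Farboodi, Koh, and Xia (2026) obtain explosive growth from data-driven automation. Our limit has a different source, since unrestricted data do sustain growth in our economy. Abowd and Schmutte (2019) treat privacy and accuracy as points on a production frontier, which they take from differentially private algorithms. Our ideas resemble those of Azevedo et al.\ (2020), and our belief-based privacy cost follows Eilat, Eliaz, and Mu (2021). The Fisher information cost that emerges is the one H\'ebert and Woodford (2021) propose for rational inattention.

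We also contribute to the theory of data privacy. It is known, up to constant or logarithmic factors, that $L$ records support about $L^2$ private statistics (Bun, Ullman, and Vadhan, 2014; Dwork et al., 2015). Our exponent two reflects that law. Our upper bound starts from the integration by parts used in that literature (Cai, Wang, and Zhang, 2023; Lyu and Talwar, 2024). Barnes and \"Ozg\"ur (2021) bound Fisher information by mutual information. The closest exact results restrict the intermediary to additive noise (Dong, Su, and Zhang, 2021; Alghamdi et al., 2023; Wei, Bienstock, and Polychroniadou, 2026). For belief-based privacy, we obtain the exact frontier over all technologies. Attaining it in general calls for a new one, which shapes its randomness to the individual records.

Section 2 presents the model. Section 3 gives the frontier, the growth limit, and their policy implications. Section 4 contains a numerical example and alternative specifications, and Section 5 concludes. All proofs are in the Appendix.

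\section{The Model}

We first describe one date, with $L$ consumers and $M$ ideas, and then define growth paths.

\subsection{Innovation Sector}

Idea $v$ has a public label $y_v$ in a finite set, such as its sector, and an unknown fact $\theta_v\in\mathbb R$, such as the average taste for it. The pairs $(y_v,\theta_v)$ are i.i.d. Given the label, the fact has a positive $C^2$ density $\pi$.

Each idea receives a blueprint $a_v$ from a finite set $A$ and adds $q(a_v,y_v,\theta_v)$ effective varieties. This payoff counts every firm that uses the blueprint, and it may be negative. One blueprint shelves the idea and pays zero. We assume only that $\E\max_a|q|<\infty$. The knowledge produced is
\[
Q=\sum_{v\le M}q(a_v,y_v,\theta_v).
\]

\subsection{Data Intermediary}

Consumer $i$ has a record $X_i\in\mathbb R^M$, with
\[
X_{iv}=\theta_v+Z_{iv}.
\]
The personal traits $Z_{iv}$ are independent standard normals, independent of $(y,\theta)$. Apart from the labels, records are the only source of information about $\theta$.

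A \emph{technology} is any conditional distribution $p(a\mid y,X)$ of the blueprints $a\in A^M$. This covers sampling, added noise, synthetic data, encrypted computation, and any adaptive combination of them. The intermediary is perfectly secure, and only the blueprints become public.

\subsection{Consumers}

An observer who knows $\omega_i=(y,\theta,X_{-i})$ sees the blueprints and updates her beliefs about $Z_i$. Let $p_i(a\mid\omega_i)=\E[p(a\mid y,X)\mid\omega_i]$. The ratio of her posterior density to her prior density is consumer $i$'s \emph{exposure},
\[
R_i=\frac{p(a\mid y,X)}{p_i(a\mid\omega_i)}.
\]
Because she already knows $\theta$, disclosing a population fact is not itself counted as a loss of privacy.

Let $\PP_i$, with expectation $\E_i$, be the law obtained by drawing $a$ from $p_i$ instead of $p$. Under $\PP_i$, the traits $Z_i$ are independent of $(\omega_i,a)$. The true law $\PP$ has density $R_i$ with respect to $\PP_i$. The consumer's privacy cost is
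\[
\cC_i=\E_i\,h(R_i),
\]
where $h:[0,\infty)\to[0,\infty)$ is any continuous convex function of at most polynomial growth with $h(1)=0$. The choice $h(r)=r\ln r-r+1$ gives the mutual information $I_i=I(X_i;a\mid\omega_i)\le M\ln|A|$, which we call \emph{leakage}.

\subsection{Feasible Growth Paths}

Time is discrete and consumers live forever. The population $L_t$ is nondecreasing, possibly constant, and $t^{-1}\ln L_t\to n\in[0,\infty)$. A fixed share $l_R\in(0,1)$ of labor does research.

A path consists of deterministic sequences $M_t$ (nondecreasing) and $N_t>0$, together with a technology at each date. At date $t$ the intermediary assigns blueprints to the ideas $v\le M_t$, using all records on those ideas. It may revise earlier blueprints. The path is \emph{feasible} if, at every date,
\begin{equation}\label{feas}
M_{t+1}-M_t\le \varepsilon l_RN_t
\qquad\text{and}\qquad
\PP(\underline N+Q_t\ge N_t)\ge\alpha .
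\end{equation}
Here $\varepsilon>0$ is research efficiency and $\underline N>0$ is inherited knowledge. The first condition is Romer's spillover, written with the research share so that population matters only through data. The second says that the planned knowledge is delivered with probability at least $\alpha\in(0,1)$. The value of $\alpha$ will not affect growth rates.

Varieties enter a CES aggregate with elasticity $\gamma>1$, so consumption per person is $c_t=(1-l_R)N_t^{1/(\gamma-1)}$. Flow utility is $\ln c_t-\cC_{it}$, where exposure is computed from all blueprints published by date $t$. Write $\bar\cC_t$ and $\bar I_t$ for the average cost and the average leakage. The growth rates of knowledge and of leakage are
\[
g=\limsup_t\frac{\ln N_t}{t},\qquad g_I=\limsup_t\frac{\ln(1+\bar I_t)}{t}.
\]

\section{Data Uses and the Limit to Growth}

\subsection{The Quantity and the Cost of Data}

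Let $G$ be standard normal. Let $\ell_i$ be the nondecreasing function for which $\ell_i(G)$ has the law of $R_i$ under $\PP_i$. We define the data supplied by consumer $i$, and aggregate data, as
\begin{equation}\label{defd}
d_i=\E[G\ell_i(G)],\qquad D=\sum_{i\le L}d_i .
\end{equation}
By the rearrangement inequality, $d_i$ is the largest covariance that $R_i$ can have with a standard normal variable. The least cost of supplying $d\ge0$ is
\[
\kappa(d)=\inf\bigl\{\E h(\ell(G)):\ \ell\ge0,\ \E\ell(G)=1,\ \E[G\ell(G)]=d\bigr\},
\]
so that $\cC_i\ge\kappa(d_i)$ under every technology.

\begin{proposition}\label{cost}
The function $\kappa$ is finite, convex, continuous, and nondecreasing, with $\kappa(0)=0$. For mutual information, $\kappa(d)=d^2/2$, and hence $d_i\le\sqrt{2I_i}$. If
\begin{equation}\label{tail}
\liminf_{r\to\infty}\frac{h(r)}{r\sqrt{\ln r}}>0,
\end{equation}
then $d\le C(1+\kappa(d))$ for some constant $C$. If \eqref{tail} fails, $\kappa$ is identically zero.
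\end{proposition}

Condition \eqref{tail} says that the harm from a large disclosure grows at least like the square root of the information disclosed. When it fails, any given amount of data per person can be had almost free by exposing a few people heavily.

\subsection{The Frontier Between Privacy and Knowledge}

Consider a single idea. A \emph{smooth rule} is a strictly positive choice probability $K(a\mid y,\theta)$ that is $C^\infty$ in $\theta$ and whose derivative $K'$ has compact support. Its payoff and its Fisher information are
\[
q(K)=\E\sum_aK(a\mid y,\theta)q(a,y,\theta),\qquad
F(K)=\E\sum_a\frac{K'(a\mid y,\theta)^2}{K(a\mid y,\theta)}.
\]
The value of Fisher information is
\[
V(J)=\sup\{q(K):F(K)\le J\}.
\]
It is concave and continuous (Lemma \ref{dual}). It rises from the value of an uninformed choice, $V(0)=\E\max_a\E[q\mid y]$, to the full-information value $V(\infty)=\E\max_aq$.

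\begin{proposition}\label{frontier}
\textup{(i)} Fix $\alpha\in(0,1)$ and $\delta>0$. For all sufficiently large $M$, every $L$, every technology, and every number $N$,
\[
\PP(Q\ge N)\ge\alpha\quad\Longrightarrow\quad
N\le M\left[V\!\left(\frac{D^2}{\alpha^2M}\right)+\delta\right].
\]
\textup{(ii)} Fix $d\ge0$, and let $L\to\infty$ with $M/L^2\to m\in(0,\infty)$. There are technologies with $\max_i\cC_i\le\kappa(d)+o(1)$ such that, for every $\delta>0$,
\[
\PP\bigl(Q\ge M[V(d^2/m)-\delta]\bigr)\to1 .
\]
\end{proposition}

The two parts match. Suppose the average privacy cost is at most $\kappa(d)+o(1)$, where $\kappa(d)>0$. Convexity gives $D\le L(d+o(1))$. Letting $\alpha\to1$, the most knowledge that can be produced with probability tending to one is
\begin{equation}\label{prod}
N=M\,V\!\left(\frac{(Ld)^2}{M}\right)+o(M).
\end{equation}
Preferences enter only through $\kappa$, and the innovation problem only through $V$.

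Equation \eqref{prod} shows in what sense data are nonrival. Let sector $y$ have $M_y=M\,\PP(y_v=y)$ ideas and its own value function $V_y$. The definition of $V$ gives
\[
MV(D^2/M)=\max\Bigl\{\sum_yM_yV_y(D_y^2/M_y):\ \sum_yD_y^2\le D^2\Bigr\}.
\]
With $k$ symmetric sectors, a nonrival input would give $D$ to each and a rival input $D/k$. Personal data give each $D/\sqrt k$. A finished blueprint can be reused at no further cost, as Cong et al.\ (2022) stress, but each new question draws on the budget.

The reason for the upper bound is that blueprints can respond to $\theta$ only by responding to individual records. Their sensitivity to $\theta$ is a sum of covariances with personal traits, and consumer $i$'s term is at most $d_i$.

To attain the bound, the intermediary applies a nearly optimal rule to the average record. It then reweights entire lists of blueprints according to how they correlate with each person's record. This gives each consumer the distribution of exposure she prefers. It costs no output in the limit, because it adjusts $L$ statistics among roughly $L^2$ decisions.

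\subsection{Long-Run Growth}

Let $\bar V$ be the value of an idea under unrestricted use of the records. If $L_t\to\infty$, then $\bar V=V(\infty)$. If the population is eventually constant, then $\bar V=\E\max_a\E[q\mid y_v,\bar X_v]$, where $\bar X$ is the average record of that population. Define
\[
g_0=\ln(1+\varepsilon l_RV(0)),\qquad \bar g=\ln(1+\varepsilon l_R\bar V).
\]

\begin{proposition}\label{growth}
For every $\iota\ge0$, the supremum of $g$ over feasible paths with $g_I\le\iota$ is
\[
g^*=\min\{\bar g,\ \max\{g_0,\ 2n+\iota\}\}.
\]
\end{proposition}

With a constant population and a bounded flow of leakage, $g_I=0$ and $g^*=g_0$. Data can then raise the level of output but not its long-run growth rate. If uninformed development is unprofitable, so that $V(0)=0$, exponential growth stops. The spillover keeps supplying ideas, but the information available for each, $D^2/M$, vanishes along any exponential path.

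\begin{corollary}\label{welfare}
A feasible path with $g>\max\{g_0,2n\}$ has $g_I\ge g-2n$. If \eqref{tail} holds, it also has
\[
\limsup_t\frac{\ln(1+\bar\cC_t)}{t}\ge\frac g2-n>0
\qquad\text{and}\qquad
\liminf_t\,(\ln c_t-\bar\cC_t)=-\infty .
\]
\end{corollary}

\subsection{Policy Implications}

Under \eqref{tail}, no planner, subsidy, or assignment of property rights can exceed the rate $\max\{g_0,2n\}$ while keeping average utility bounded below. Advances in privacy-preserving computation cannot do so either, since every technology is already allowed. The same ceiling applies under a fixed lifetime budget of pure or zero-concentrated differential privacy, because such a budget bounds leakage.

Computation does matter for reaching the frontier. Suppose consumers are divided into fixed silos $B$. Each silo independently publishes finite messages based on the labels and its own records, and blueprints are chosen from the messages and labels. Leakage is now measured from the messages.

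\begin{proposition}\label{silo}
With silos, Proposition \ref{frontier}\textup{(i)} holds with $D^2$ replaced by $\sum_B\bigl(\sum_{i\in B}\sqrt{2I_i}\bigr)^2$. If silos have bounded size, every feasible path satisfies $g\le\max\{g_0,\ n+g_I\}$.
\end{proposition}

Anonymizing each record before it is shared is the case of one-person silos. Pooling records securely before publication can therefore double the growth rate that is sustainable with bounded leakage.

\section{Numerical Analysis}

\subsection{Magnitudes}

Suppose an idea is either shelved or launched, and a launch pays $\theta\sim N(0,1)$. Then $V(0)=0$ and $V(\infty)\approx0.399$. Take $\gamma=4$, as in Cong et al.\ (2022), and set $\varepsilon l_R=0.15$ per year for illustration. The limits on consumption growth are as follows.

\begin{center}
\begin{tabular}{lc}
\toprule
Regime & Percent per year\\
\midrule
Unrestricted data, large population & $1.94$\\
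Bounded leakage, pooled records, $n=1\%$ & $0.67$\\
Bounded leakage, silos of bounded size, $n=1\%$ & at most $0.33$\\
Bounded leakage, $n=0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

With a constant population, the first row requires leakage per person to double about every twelve years.

The shape of exposure also matters. Let $h(r)=(r-1)^2$ and $d=\E[G\mid G>0]\approx1.25$. By the Cauchy--Schwarz inequality the best $\ell$ is proportional to $\max\{G,0\}$, which gives $\kappa(d)=2d^2-1\approx2.14$. The lognormal exposure associated with Gaussian noise supplies the same data at cost $e^{d^2}-1\approx3.81$.

\subsection{Alternative Specifications}

The upper bound $g\le\max\{g_0,2n+g_I\}$ does not need normal records. Appendix \ref{app:silo} proves it whenever the scores of the records are uniformly sub-Gaussian, as they are for logit purchase decisions.

The expanding-variety structure does matter. Suppose instead that ideas arrive at a constant rate and that productivity is $e^{Q_t}$, as in a quality ladder (Grossman and Helpman, 1991). Proposition \ref{frontier} is unchanged. By \eqref{peridea} below, however, a rule with positive payoff now yields exponential growth with a bounded flow of leakage. Privacy thus separates the two standard engines of growth. A ladder needs a constant flow of new facts, whereas expanding variety needs an exponentially growing one.

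\section{Conclusion}

We have derived the privacy cost of data and the production function for knowledge from a model of inference. In an expanding-variety economy, they imply that data-driven growth faster than twice population growth requires exponentially growing leakage per person.

The results have limits. The frontier is asymptotic, and facts are independent across ideas. Growth paths are deterministic, and privacy concerns never expire. Privacy is measured on average over records, and we do not claim that the attaining technology is differentially private or computationally efficient. Correlated facts and expiring privacy concerns are natural next questions.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Abowd, J., and I. Schmutte (2019). An economic analysis of privacy protection and statistical accuracy as social choices. \emph{American Economic Review} 109.

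Alghamdi, W., S. Asoodeh, F. Calmon, O. Kosut, L. Sankar, and F. Wei (2023). Schr\"odinger mechanisms: Optimal differential privacy mechanisms for small sensitivity. \emph{ISIT}.

Azevedo, E., A. Deng, J. Montiel Olea, J. Rao, and E. G. Weyl (2020). A/B testing with fat tails. \emph{Journal of Political Economy} 128.

Barnes, L., and A. \"Ozg\"ur (2021). Fisher information and mutual information constraints. \emph{ISIT}.

Bun, M., J. Ullman, and S. Vadhan (2014). Fingerprinting codes and the price of approximate differential privacy. \emph{STOC}.

Cai, T., Y. Wang, and L. Zhang (2023). Score attack: A lower bound technique for optimal differentially private learning. Preprint.

Cong, L. W., W. Wei, D. Xie, and L. Zhang (2022). Endogenous growth under multiple uses of data. \emph{Journal of Economic Dynamics and Control} 141. arXiv:2109.10027.

Cong, L. W., D. Xie, and L. Zhang (2021). Knowledge accumulation, privacy, and growth in a data economy. \emph{Management Science} 67.

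Davidson, K., and S. Szarek (2001). Local operator theory, random matrices and Banach spaces. \emph{Handbook of the Geometry of Banach Spaces} I.

Dong, J., W. Su, and L. Zhang (2021). A central limit theorem for differentially private query answering. arXiv:2103.08721.

Dwork, C., A. Smith, T. Steinke, J. Ullman, and S. Vadhan (2015). Robust traceability from trace amounts. \emph{FOCS}.

Eilat, R., K. Eliaz, and X. Mu (2021). Bayesian privacy. \emph{Theoretical Economics} 16.

Fan, K. (1953). Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39.

Farboodi, M., A. Koh, and A. Xia (2026). Data-driven automation. arXiv:2606.10127.

Farboodi, M., and L. Veldkamp (2021). A growth model of the data economy. NBER Working Paper 28427.

Gross, L. (1975). Logarithmic Sobolev inequalities. \emph{American Journal of Mathematics} 97.

Grossman, G., and E. Helpman (1991). Quality ladders in the theory of growth. \emph{Review of Economic Studies} 58.

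H\'ebert, B., and M. Woodford (2021). Neighborhood-based information costs. \emph{American Economic Review} 111.

Holley, R., and D. Stroock (1987). Logarithmic Sobolev inequalities and stochastic Ising models. \emph{Journal of Statistical Physics} 46.

Jones, C. (1995). R\&D-based models of economic growth. \emph{Journal of Political Economy} 103.

Jones, C., and C. Tonetti (2020). Nonrivalry and the economics of data. \emph{American Economic Review} 110.

Lyu, X., and K. Talwar (2024). Fingerprinting codes meet geometry. arXiv:2412.14396.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Mathematics} 1206.

Romer, P. (1990). Endogenous technological change. \emph{Journal of Political Economy} 98.

Talagrand, M. (2011). \emph{Mean Field Models for Spin Glasses}, Volume I. Springer.

Wei, Y., A. Bienstock, and A. Polychroniadou (2026). Asymptotic optimality of the high-dimensional Gaussian mechanism and improved low-dimensional mechanisms for differential privacy. arXiv:2606.08681.
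\par}

\appendix
\section{Proofs}

Every function of $\theta_v$ may also depend on $y_v$, which we suppress. Constants $C$ may change from line to line. Besides the inequalities of Hoeffding and Pinsker, we use five standard facts.

\begin{itemize}
\item[(F1)] If $\E e^{\langle t,\xi\rangle}\le e^{b^2\|t\|^2/2}$ for all $t$, and $\nu$ has relative entropy $H$ with respect to the law of $\xi$, then $\|\E_\nu\xi\|^2\le2b^2H$. This follows from the Gibbs inequality $\E_\nu\langle t,\xi\rangle\le H+b^2\|t\|^2/2$.
\item[(F2)] For a standard normal vector $\xi$ and a smooth integrable $f$, $\E e^{f(\xi)-\E f(\xi)}\le\E e^{2\|\nabla f(\xi)\|^2}$ (Pisier, 1986).
\item[(F3)] Let $\nu$ have a density with respect to $N(0,1)$ that is bounded above and away from zero. Then $\int f\ln f\,d\nu\le C_\nu\int f'^2/f\,d\nu$ for every smooth $f>0$ with $\int f\,d\nu=1$ (Gross, 1975; Holley and Stroock, 1987).
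\item[(F4)] An $L\times M$ standard normal matrix has expected operator norm at most $\sqrt L+\sqrt M$ (Davidson and Szarek, 2001).
\item[(F5)] If $f(x,z)$ is concave and upper semicontinuous in $x$ on a compact convex set, and convex in $z$ on a convex set, then $\max_x\inf_zf=\inf_z\max_xf$ (Fan, 1953).
\end{itemize}

\subsection{Proof of Proposition \ref{cost}}

The function $\ell(z)=e^{dz-d^2/2}$ is feasible and has all moments, so $\kappa$ is finite. Mixing feasible functions shows that $\kappa$ is convex. Since $\kappa\ge0=\kappa(0)$, it is nondecreasing and continuous. For mutual information, (F1) gives $\kappa(d)\ge d^2/2$, and the same $\ell$ attains this value.

For $r\ge0$ and real $z$,
\[
zr\le2r\sqrt{\ln^+r}+|z|e^{z^2/4},
\]
because $z>2\sqrt{\ln^+r}$ implies $r<e^{z^2/4}$. Under \eqref{tail}, $r\sqrt{\ln^+r}\le C(1+h(r))$. Setting $z=G$ and $r=\ell(G)$ and taking expectations gives $d\le C(1+\kappa(d))$.

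If \eqref{tail} fails, let $r\to\infty$ along a sequence on which the ratio vanishes. Take $\ell(z)=r\mathbf 1\{z>t\}$, where $\PP(G>t)=1/r$. It supplies $d_r\ge t\sim\sqrt{2\ln r}$ at cost at most $h(0)+h(r)/r=o(d_r)$. By convexity, $\kappa(d)\le d\,\kappa(d_r)/d_r\to0$. \qed

\subsection{Proof of Proposition \ref{frontier}(i)}

For $\psi(a,\theta)$ that is $C^2$ and compactly supported in $\theta$, put
\[
\sigma_\psi=2(\pi\psi)'/\pi-\psi^2 .
\]

\begin{lemma}\label{dual}
$V$ is concave and continuous on $[0,\infty)$, tends to $\E\max_aq$ at infinity, and satisfies
\[
V(J)=\inf_{\mu>0,\ \psi}\Bigl\{\mu J+\E\max_a\,[q-\mu\sigma_\psi]\Bigr\}.
\]
\end{lemma}

\begin{proof}
The set of all measurable rules is convex and weak-$*$ compact, and $q(K)$ is continuous on it. Define $\bar F(K)=\sup_\psi\E\sum_aK\sigma_\psi$, which is nonnegative, convex, and lower semicontinuous. For a smooth rule, integration by parts gives
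\[
\E\sum_aK\sigma_\psi=\E\sum_a(-2K'\psi-K\psi^2)\le F(K).
\]

Conversely, suppose $\bar F(K)\le J$. Optimizing over multiples of $\psi$ gives
\[
\Bigl(\E\sum_aK(\pi\psi)'/\pi\Bigr)^2\le J\,\E\sum_aK\psi^2 .
\]
By the Riesz representation theorem, $K$ has a weak derivative $K'=Ks$ with $\E\sum_aKs^2\le J$. So $K$ is locally absolutely continuous and has Fisher information at most $J$.

Extend $K$ as a constant beyond each end of a large interval, and mix it with a little of the uniform rule. Neither step raises Fisher information. The new rule is bounded away from zero, and its derivative is square integrable with compact support. Mollifying it therefore changes Fisher information arbitrarily little, and not at all if $J=0$. A further small mixture with the uniform rule restores $F\le J$. By dominated convergence, these steps change the payoff arbitrarily little. Hence
\[
V(J)=\max\{q(K):K\text{ measurable},\ \bar F(K)\le J\}.
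\]

Thus $V$ is concave, nondecreasing, and, by compactness, upper semicontinuous. It is therefore continuous, and
\[
V(J)=\inf_{\mu>0}\Bigl\{\mu J+\max_K\,[q(K)-\mu\bar F(K)]\Bigr\}.
\]
By (F5), the inner maximum equals $\inf_\psi\max_K\E\sum_aK(q-\mu\sigma_\psi)$. Maximizing pointwise gives the formula. The limit at infinity holds because smooth rules approximate any measurable rule almost everywhere.
\end{proof}

For a vector field $u(a,\theta)\in\mathbb R^M$, write $\dv u=\sum_v\partial_{\theta_v}(\pi(\theta_v)u_v)/\pi(\theta_v)$.

\begin{lemma}\label{ibp}
Let $u$ be $C^1$ in $\theta$ with bounded derivatives and $\|u\|\le1$, and let $u_v$ vanish for large $|\theta_v|$. Then every technology satisfies $\E\dv u\le D$.
\end{lemma}

\begin{proof}
Differentiating the normal density gives $\nabla_\theta\PP(a\mid\theta)=\E[p(a\mid X)\sum_iZ_i\mid\theta]$. Integrating by parts in $\theta$,
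\begin{equation}\label{stein}
\E\dv u=-\sum_i\E\langle Z_i,u\rangle .
\end{equation}
Let $e_i$ be a unit vector in the direction of $\E[Z_i\mid\omega_i,a]$. Since $u$ is a function of $(\omega_i,a)$,
\[
-\E\langle Z_i,u\rangle\le\E\bigl\|\E[Z_i\mid\omega_i,a]\bigr\|=\E\langle Z_i,e_i\rangle=\E_i[R_i\langle Z_i,e_i\rangle].
\]
Under $\PP_i$, the variable $\langle Z_i,e_i\rangle$ is standard normal. The last term is therefore at most $d_i$.
\end{proof}

\begin{lemma}\label{calib}
Fix $\psi$ and $\eta>0$, and let $S=\sum_v\sigma_\psi(a_v,\theta_v)$. Then
\[
\E\sqrt{(S-\eta M)^+}\le D+C/\sqrt M,
\]
where $C$ does not depend on $L$, $M$, or the technology.
\end{lemma}

\begin{proof}
Let $\Psi_v=\psi(a_v,\theta_v)$ and $H=(\|\Psi\|^2+\eta M)^{1/2}$. Take a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\eta,\infty)$. The field $u=\chi(S/M)\Psi/H$ meets the conditions of Lemma \ref{ibp}, and
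\[
\dv u=\chi\,\frac{S+\|\Psi\|^2}{2H}
-\chi\,\frac{\sum_v\Psi_v^2\,\psi'(a_v,\theta_v)}{H^3}
+\chi'\,\frac{\langle\nabla S,\Psi\rangle}{MH}.
\]
The last two terms are at most $C/\sqrt M$ in absolute value, because $\|\Psi\|\le H$, $H\ge\sqrt{\eta M}$, and $\|\nabla S\|\le C\sqrt M$. The first term is nonnegative. When $S\ge\eta M$, it equals
\[
\frac{S-\eta M+H^2}{2H}\ge\sqrt{S-\eta M}.
\]
Taking expectations and applying Lemma \ref{ibp} proves the claim.
\end{proof}

Suppose now that part (i) fails. Then there is a sequence with $M\to\infty$ and $D^2/(\alpha^2M)\to J\in[0,\infty]$, and a number $x>V(J)$, such that $\PP(Q\ge xM)\ge\alpha$. If $J=\infty$, this contradicts $Q\le\sum_v\max_aq(a,\theta_v)$ and the law of large numbers.

If $J<\infty$, Lemma \ref{dual} provides $\mu$, $\psi$, and $\eta>0$ such that $\phi=\max_a[q-\mu\sigma_\psi]$ satisfies $\mu(J+2\eta)+\E\phi<x$. We have $Q\le\sum_v\phi(\theta_v)+\mu S$. By the law of large numbers, $S\ge(J+2\eta)M$ with probability at least $\alpha-o(1)$. Lemma \ref{calib} then gives
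\[
(\alpha-o(1))\sqrt{(J+\eta)M}\le D+o(1).
\]
This implies $J+\eta\le J$, a contradiction. \qed

\subsection{Proof of Proposition \ref{frontier}(ii)}

\paragraph{Reduction.}
Call $\ell$ \emph{regular} if it is smooth and positive, $\ell'$ has compact support, and $\E\ell(G)=1$. Regular functions approach the infimum $\kappa(d)$. To see this, start from a nearly optimal $\ell$ for a slightly larger $d$. Replace it by its conditional expectation on a fine finite partition into intervals, which does not raise the cost. Mix it slightly with the constant $1$, smooth the jumps, and renormalize. These steps move $\E[G\ell(G)]$, and raise the cost, by arbitrarily little. A last mixture with $1$ makes $\E[G\ell(G)]$ exactly $d$.

A rule with $F(K)=0$ uses no data. Since $\kappa$ is nondecreasing, a diagonal argument reduces part (ii) to the following claim.

\emph{Let $K$ be a smooth rule with $J=F(K)>0$, set $d=\sqrt{Jm}$, and let $\ell$ be regular with $\E[G\ell(G)]=d$. Then some technologies have $Q/M\to q(K)$ in probability and $\max_i\cC_i\le\E h(\ell(G))+o(1)$.}

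\paragraph{The technology.}
Put $\lambda=\ln\ell$ and $s=K'/K$. These functions and all their derivatives are bounded. For $x\in\mathbb R^M$, write $K(a\mid x)=\prod_vK(a_v\mid x_v)$ and $s(a,x)=(s(a_v,x_v))_v$.

Divide the consumers into groups of size $k$. Fewer than $k$ are left over and go unused, so we may assume that $k$ divides $L$. Let $Y_j$ be $X_j$ minus the average record of $j$'s group, and let $\bar X$ be the average of all records. Define
\begin{equation}\label{tech}
T_j(a,x)=\frac{\langle Y_j,s(a,x)\rangle}{\sqrt{JM}},\qquad
p(a\mid X)\ \propto\ K(a\mid\bar X)\prod_{j\le L}\ell\bigl(d+T_j(a,\bar X)\bigr).
\end{equation}
We let $L\to\infty$ first and then $k\to\infty$.

The matrix $Y$ is an orthogonal projection of $Z$, and it is independent of $\theta$ and the group averages. Let $\tau=\|Y\|_{\op}/\sqrt{LM}$. By (F4), $\tau\to0$ in probability. Also, $\tau^2$ is at most the average of the $Z_{iv}^2$. Hence
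\begin{equation}\label{tau}
\limsup_L\E e^{t\tau^2}\le e^t\qquad\text{for every }t>0 .
\end{equation}

\paragraph{Step 1: output.}
We have $p(a\mid X)\le e^{CL}K(a\mid\bar X)$. Condition on $(\theta,X)$. Under the product law $K(\cdot\mid\bar X)$, an average of $M$ uniformly bounded functions, one for each $a_v$, deviates from its mean by more than $\eta$ with probability at most $2e^{-\eta^2M/C}$. Since $L=o(M)$, such deviations also have vanishing probability under $p$.

Apply this to a truncation of $q$. The discarded part is small in mean under any technology, because $\max_a|q|$ is integrable. The pairs $(\theta_v,\bar X_v)$ are i.i.d.\ and $\bar X_v-\theta_v\to0$. It follows that $Q/M\to q(K)$ in probability.

\paragraph{Step 2: moments of exposure.}
Differentiate the logarithm of the unnormalized weight in \eqref{tech} with respect to $X_i$. The factor $K(a\mid\bar X)$ contributes a vector of norm at most $C\sqrt M/L\le C$. The dependence of the $Y_j$ on $X_i$ contributes at most $C$, since the coefficients $\mathbf 1\{j=i\}-1/k$ within the group have absolute sum at most $2$. The dependence of the $T_j$ on $\bar X$ contributes at most $C\sqrt L\|Y\|_{\op}/(L\sqrt M)=C\tau$.

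The gradient of the log normalizer is an average of such vectors. Thus $\|\nabla_{X_i}\ln p\|\le C(1+\tau)$, with $C$ independent of $a$ and $k$. Jensen's inequality gives $\ln p_i(a\mid\omega_i)\ge\E[\ln p(a\mid X)\mid\omega_i]$ for each fixed $a$. By (F2) and \eqref{tau}, for $t>0$,
\begin{equation}\label{mom}
\limsup_L\E_iR_i^t\le e^{Ct^2},\qquad\text{uniformly in }k .
\end{equation}

\paragraph{Step 3: removing one group.}
We use the cavity method (see Talagrand, 2011). Fix $k$ and consider the group $\{1,\dots,k\}$. Put $\zeta=Z_1+\dots+Z_k$ and $x=\bar X-\zeta/L$. Let $\mathcal F$ be generated by $y$, $\theta$, and $(Z_j)_{j>k}$. Define the $\mathcal F$-measurable distribution
\[
\tilde p(a)\ \propto\ K(a\mid x)\prod_{j>k}\ell\bigl(d+T_j(a,x)\bigr),
\]
and let $\tilde\PP$ be the law under which $a$ is drawn from $\tilde p$.

Let $e(a)$ be a unit vector in the direction of $s(a,x)$. For $j\le k$, put $U_j=\langle Z_j,e(a)\rangle$, and let $\bar U$ be their average. Under $\tilde\PP$, the $U_j$ are independent standard normals.

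For a single idea, $\sum_aKs=0$ and $\sum_aKs'=-\sum_aKs^2$. The argument of Step 1, applied to two independent draws $a,a'$ from $\tilde p$, gives the limits in probability
\begin{equation}\label{lln}
\frac{\|s(a,x)\|^2}{M}\to J,\qquad
\frac1M\sum_vs'(a_v,x_v)\to-J,\qquad
\langle e(a),e(a')\rangle\to0 .
\end{equation}

Write $p(a\mid X)=\tilde p(a)e^{\Delta}/W$, where $W=\sum_a\tilde p(a)e^{\Delta}$ and $\Delta=\Delta_0+\Delta_1+\Delta_2$, with
\begin{align*}
\Delta_0&=\ln K(a\mid x+\zeta/L)-\ln K(a\mid x),\\
\Delta_1&=\sum_{j\le k}\lambda\bigl(d+T_j(a,x+\zeta/L)\bigr),\\
\Delta_2&=\sum_{j>k}\Bigl[\lambda\bigl(d+T_j(a,x+\zeta/L)\bigr)-\lambda\bigl(d+T_j(a,x)\bigr)\Bigr].
\end{align*}
We estimate these terms under $\tilde\PP$. Given $(\mathcal F,a,Y)$, the coordinates of $\zeta$ are independent $N(0,k)$ variables.

By Taylor expansion and \eqref{lln},
\[
\Delta_0=\frac{\langle s(a,x),\zeta\rangle}{L}+\frac{\sum_vs'(a_v,x_v)\zeta_v^2}{2L^2}+O\Bigl(\frac{\sum_v|\zeta_v|^3}{L^3}\Bigr)
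=d\sum_{j\le k}U_j-\frac{kd^2}{2}+o_P(1).
\]

For $j\le k$, the vector $Y_j$ is centered normal and independent of $(\mathcal F,a,\zeta)$. So $T_j(a,x+\zeta/L)-T_j(a,x)$ has conditional mean zero and conditional variance at most $C\|\zeta\|^2/(L^2M)$. Moreover, $T_j(a,x)=U_j-\bar U+o_P(1)$ by \eqref{lln}. Hence
\[
\Delta_1=\sum_{j\le k}\lambda(d+U_j-\bar U)+o_P(1).
\]

As a function of $\zeta$, the term $\Delta_2$ vanishes at $0$ and has gradient of norm at most $C\tau$. Its Laplacian, with arguments omitted, is
\[
\frac{\sum_{j>k}\sum_v\lambda_j''\,Y_{jv}^2\,(s_v')^2}{L^2JM}
+\frac{\sum_{j>k}\sum_v\lambda_j'\,Y_{jv}\,s_v''}{L^2\sqrt{JM}} .
\]
The first numerator is at most $CL\|Y\|_{\op}^2$ in absolute value, and the second at most $C\sqrt{LM}\|Y\|_{\op}$. The Laplacian is therefore bounded by $C(\tau^2+\tau)$. By It\^o's formula, $\Delta_2$ is the sum of a term bounded by $Ck(\tau^2+\tau)$ and a centered term with conditional variance at most $Ck\tau^2$. Thus $\Delta_2=o_P(1)$.

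The gradient and Laplacian of $\Delta_0$ in $\zeta$ are bounded by $C$, and $|\Delta_1|\le Ck$. Together with (F2) and \eqref{tau}, these bounds show that $e^\Delta$ is bounded in $L^2(\tilde\PP)$ for large $L$. Consequently $e^\Delta-\Lambda(U)\to0$ in $L^1(\tilde\PP)$, where
\[
\Lambda(z)=\exp\Bigl(d\sum_{j\le k}z_j-\frac{kd^2}{2}\Bigr)\prod_{j\le k}\ell(d+z_j-\bar z).
\]

Let $\bar\Lambda>0$ be the standard normal mean of $\Lambda$. The variable $\sum_a\tilde p(a)\Lambda(U)$ has mean $\bar\Lambda$. Its second moment is the expectation of a bounded continuous function of $\langle e(a),e(a')\rangle$ whose value at zero is $\bar\Lambda^2$. By \eqref{lln}, its variance vanishes, so $W\to\bar\Lambda$ in $L^1$. Finally,
\[
\sum_a\tilde p(a)\left|\frac{e^\Delta}{W}-\frac{\Lambda(U)}{\bar\Lambda}\right|
\le\left|1-\frac W{\bar\Lambda}\right|+\frac1{\bar\Lambda}\sum_a\tilde p(a)\,|e^\Delta-\Lambda(U)| .
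\]
So the total variation distance between $\PP$ and $(\Lambda(U)/\bar\Lambda)\,\tilde\PP$ tends to zero.

\paragraph{Step 4: large groups.}
Let $\rho$ on $\mathbb R^k$ and $\nu$ on $\mathbb R$ have densities $\Lambda/\bar\Lambda$ and $\ell$ with respect to the standard normal laws. Put $\beta=\bar z-d$. Then $d\rho/d\nu^{k}\propto e^{\Phi}$, where
\[
\Phi(z)=kd\beta+\sum_j[\lambda(z_j-\beta)-\lambda(z_j)] .
\]
With $\Gamma=k^{-1}\sum_j\lambda'(z_j)$, we have $|\Phi|\le Ck|\beta|$ and $|\partial_1\Phi|\le|\Gamma-d|+C|\beta|$. Also, $\partial_1\Phi$ is bounded uniformly in $k$.

Under $\rho$, $\beta\sim N(0,1/k)$, because the mean of a normal sample is independent of the deviations from it. Under $\nu$, both $z$ and $\lambda'(z)$ have mean $d$, the latter because $\E\ell'(G)=\E[G\ell(G)]$. For $\eta,\delta>0$,
\[
\rho\bigl(|\Gamma-d|>\eta,\ |\beta|\le\delta\bigr)\le
e^{2Ck\delta}\,\frac{\nu^k(|\Gamma-d|>\eta)}{\nu^k(|\beta|\le\delta)} .
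\]
The denominator tends to one. By Hoeffding's inequality, the right side tends to zero if $\delta$ is small relative to $\eta^2$. Hence $\E_\rho(\partial_1\Phi)^2\to0$ as $k\to\infty$.

Let $\rho_{-1}$ be the marginal law of $(z_2,\dots,z_k)$. Apply (F3) to the conditional law of $z_1$ given those coordinates, and then Pinsker's inequality. The total variation distance between $\rho$ and $\nu\otimes\rho_{-1}$ tends to zero.

\paragraph{Step 5: privacy costs.}
Let $\PP'$ be $\tilde\PP$ reweighted by the density of $\nu\otimes\rho_{-1}$ with respect to the standard normal law, evaluated at $U$. Steps 3 and 4 give $\lim_k\limsup_L\|\PP-\PP'\|_1=0$.

Given $(\omega_1,a)$, the density of $Z_1$ with respect to the standard normal law is $R_1$ under $\PP$ and $\ell(U_1)$ under $\PP'$. Comparing the joint laws, and then the marginal laws of $(\omega_1,a)$, gives
\[
\E_1|R_1-\ell(U_1)|\le2\|\PP-\PP'\|_1 .
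\]
Under $\PP_1$, the variable $U_1$ is standard normal. By \eqref{mom} and the continuity and polynomial growth of $h$,
\[
\lim_k\limsup_L\,|\cC_1-\E h(\ell(G))|=0 .
\]
All consumers who are used have the same cost by symmetry, and the others have cost zero. Letting $k$ grow slowly with $L$ proves the claim. \qed

\subsection{Proofs of Proposition \ref{growth} and Corollary \ref{welfare}}

\paragraph{Upper bound.}
Compute $D_t$ from the date-$t$ blueprints alone. By Jensen's inequality, ignoring earlier blueprints cannot raise leakage or privacy costs. Proposition \ref{cost} then gives $D_t^2\le2L_t^2\bar I_t$.

Fix $\delta>0$. Since $V$ is bounded and continuous at zero, $V(J)\le V(0)+\delta+CJ$. Proposition \ref{frontier}(i) and \eqref{feas} yield
\begin{equation}\label{rec}
N_t\le(V(0)+2\delta)M_t+C(1+D_t^2).
\end{equation}
Markov's inequality covers the dates at which $M_t$ is too small for the proposition to apply.

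We also have $N_t\le(\bar V+\delta)M_t+C$. If $L_t\to\infty$, this follows from Proposition \ref{frontier}(i). Otherwise, condition on the labels, the records of the eventual population, and the blueprints. The payoffs are then independent, with means at most $\max_a\E[q\mid y_v,\bar X_v]$. The law of large numbers, after truncation, gives the bound.

Substitute each bound into $M_{t+1}\le M_t+\varepsilon l_RN_t$, iterate, and let $\delta\to0$. Since $N_t\le C(1+M_t)$, we obtain $g\le\bar g$ and
\begin{equation}\label{gD}
g\le\max\Bigl\{g_0,\ \limsup_t\frac{\ln(1+D_t^2)}{t}\Bigr\}\le\max\{g_0,\ 2n+g_I\}.
\end{equation}

\paragraph{Attainment.}
Shelving every idea gives growth zero, so let $0<g<g^*$. Put $x=(e^g-1)/(\varepsilon l_R)$, so that $x<\bar V$. Choose a smooth rule $K$ whose expected payoff, when it is applied to the average of $L_t$ records, has a limit above $x$. If $g<g_0$, choose a rule that ignores the records.

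Before a date $T$, shelve all ideas and set $N_t=\underline N$ and $M_{t+1}=M_t+\varepsilon l_R\underline N$. From $T$ on, set $M_t=M_Te^{g(t-T)}$ and $N_t=xM_t$. At the first date $t\ge T$ at which idea $v$ is available, draw its blueprint once and for all from $K(\cdot\mid\bar X_v)$.

The payoffs are independent and are dominated by i.i.d.\ integrable variables. For large $T$, their means exceed $x$ by a fixed margin, and $M_T$ is large. The law of large numbers then gives \eqref{feas} at all dates.

Given $\omega_i$, a blueprint drawn at date $t$ depends on consumer $i$ only through $Z_{iv}/L_t$. Applying (F3) for each value of $a_v$ gives
\begin{equation}\label{peridea}
I(X_{iv};a_v\mid\omega_i)\le\frac{C}{L_t^2}\,\sup_{y,\theta}\sum_a\frac{K'^2}{K}.
\end{equation}
These terms add across ideas, by conditional independence. Summing over consumers,
\[
L_t\bar I_t\le C\sum_{t'\le t}M_{t'}/L_{t'},
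\]
so $g_I\le(g-2n)^+$. If $g<g_0$, there is no leakage at all. Otherwise $g<2n+\iota$, and so $g_I\le\iota$. This proves Proposition \ref{growth}.

\paragraph{The corollary.}
The first claim is \eqref{gD}. Under \eqref{tail}, Proposition \ref{cost} gives $D_t\le CL_t(1+\bar\cC_t)$, and the first inequality in \eqref{gD} gives the second claim. The third follows because $\ln c_t\le C(1+t)$. \qed

\subsection{Silos and Non-Normal Records}\label{app:silo}

In the proof of Proposition \ref{frontier}(i), the technology and the distribution of the records enter only through Lemma \ref{ibp}. It is enough to replace that lemma.

\paragraph{Proof of Proposition \ref{silo}.}
Let $w_B$ be the messages of silo $B$, and let $\xi_B=\sum_{i\in B}\E[Z_i\mid y,\theta,w_B]$. Given $(y,\theta)$, the silos are independent, so the $\xi_B$ are independent and centered. By \eqref{stein},
\[
\E\dv u=-\E\Bigl\langle\sum_B\xi_B,u\Bigr\rangle\le\Bigl(\sum_B\E\|\xi_B\|^2\Bigr)^{1/2}.
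\]
By (F1) and Jensen's inequality, $\E\|\E[Z_i\mid y,\theta,w_B]\|^2\le2I_i$. Minkowski's inequality then gives $(\E\|\xi_B\|^2)^{1/2}\le\sum_{i\in B}\sqrt{2I_i}$, which proves the first claim. With silos of bounded size, the quantity that replaces $D_t^2$ is at most $CL_t\bar I_t$. The growth bound follows from \eqref{rec} as before. \qed

\paragraph{Non-normal records.}
Given $\theta$, let the $X_{iv}$ be independent with densities $f(\cdot\mid\theta_v)$ that are continuously differentiable in $\theta_v$ as elements of $L^1$. Suppose the scores $\xi_{iv}=\partial_\theta\ln f(X_{iv}\mid\theta_v)$ satisfy $\E[e^{t\xi_{iv}}\mid\theta]\le e^{b^2t^2/2}$ for all $t$. Then \eqref{stein} holds with $\xi_i$ in place of $Z_i$, and (F1) gives $\E\dv u\le b\sum_i\sqrt{2I_i}$. So \eqref{rec} holds with $2b^2L_t^2\bar I_t$ in place of $D_t^2$, and $g\le\max\{g_0,2n+g_I\}$. \qed

\end{document}
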